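# The posterior of a neutral to the right species sampling model: a uniform closed form and a sharp consistency criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** James expressed the posterior of a neutral to the right species sampling model as a mixture over the $k!$ latent orderings of the $k$ observed species. For homogeneous models whose Lévy measure has full support, we determine exactly when this mixture is asymptotically a single Pitman–Yor or Dirichlet posterior, uniformly over all samples and in total variation transport distance. We also give a necessary and sufficient condition for consistency at every true distribution. Both answers depend on one explicit function of the Lévy measure.

## 1. Introduction

### The model

Let $P_0$ be a nonatomic probability measure on a Polish space $\mathbb X$. Throughout, $\rho$ is a measure on $(0,1)$ with $\int u\,\rho(du)<\infty$ that charges every nonempty open interval. It need not have a density. Let $(t_l,u_l,z_l)$ be a Poisson process on $(0,\infty)\times(0,1)\times\mathbb X$ with intensity $dt\,\rho(du)P_0(dz)$, and put
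$$G=\sum_l Q_l\delta_{z_l},\qquad Q_l=u_l\prod_{t_i<t_l}(1-u_i).$$
This is the homogeneous *neutral to the right (NTR) species sampling model* of James [6], the marginal on $\mathbb X$ of his spatial NTR process. For finite $\rho$ it is stick-breaking with i.i.d. sticks.

Given $G$, let $X_1,\dots,X_n$ be i.i.d. from $G$. Call the distinct values $x_1,\dots,x_k$ *blocks*, and let $n_1,\dots,n_k$ be their sizes. The posterior $\Pi(\cdot\mid X)$ always means the usual version, given in Lemma 3. It is *consistent at $P$* if, for i.i.d. data from $P$, the posterior probability of every weak neighbourhood of $P$ tends to 1 almost surely.

### Previous results

James [6, Propositions 4.1 and 5.1–5.4] obtained the exact posterior and prediction rule as mixtures over $k!$ orderings. Gnedin and Pitman [4] independently found the partition law, and showed that the class contains the Pitman–Yor laws $\mathrm{PY}(\alpha,\theta)$ with $0\le\alpha<1$ and $\theta>0$. For these the posterior has a closed form [10]. To my knowledge, the best large-sample results are the following.

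* For Pitman–Yor priors, the posterior limit and its fluctuations are known at every $P$ (James [7]; Franssen and van der Vaart [3]).
* For finite $\rho$ and samples without ties, Hjort [5] computed posterior means and variances and used them to obtain consistency at nonatomic $P$.
* Jang, Lee and Lee [8] characterized consistency of species sampling priors under additional hypotheses on the prediction rule. In the present model that rule is itself the $k!$-term mixture.
* Kim and Lee [9] treated NTR priors when the times are observed, so that there is no latent ordering.
* Catalano and Lavenant [1] studied the merging of posteriors in a transport distance for a different class, normalized completely random measures.

### New results

Define
$$\kappa(m,x)=\int u^m(1-u)^x\rho(du),\qquad \phi(x)=\int\bigl(1-(1-u)^x\bigr)\rho(du),\qquad h(x)=\frac{x\,\kappa(2,x)}{\kappa(1,x)}.$$
For $0\le\alpha<1$, let $\Pi_\alpha(\cdot\mid X)$ be the law of
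$$\sum_{i=1}^kD_i\delta_{x_i}+D_0G',\qquad (D_1,\dots,D_k,D_0)\sim\mathrm{Dir}(n_1-\alpha,\dots,n_k-\alpha,k\alpha),$$
where $G'$ is an independent $\mathrm{PY}(\alpha,k\alpha)$ process with base measure $P_0$. This is the $\mathrm{PY}(\alpha,0)$ posterior. For $\alpha=0$ we set $D_0=0$, which gives the Bayesian bootstrap.

With $\|\cdot\|$ the total variation norm, put
$$\Delta_n(\alpha)=\sup_{X\in\mathbb X^n}\ \inf E\|G-\widetilde G\|,$$
where the infimum is over couplings of $G\sim\Pi(\cdot\mid X)$ and $\widetilde G\sim\Pi_\alpha(\cdot\mid X)$.

**Theorem 1 (uniform closed form).**

(a) For $0<\alpha<1$, $\Delta_n(\alpha)\to0$ if and only if $h(x)\to1-\alpha$ as $x\to\infty$.

(b) $\Delta_n(0)\to0$ if and only if $h(x)\to1$ or $h(x)\to2$.

In these cases James's prediction rule is, uniformly over samples, within $o(1)$ in total variation of the urn rule
$$\frac{k\alpha}{n}P_0+\sum_{i=1}^k\frac{n_i-\alpha}{n}\delta_{x_i}.$$

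**Theorem 2 (consistency).**

(a) The posterior is consistent at every discrete $P$, even in total variation.

(b) It is consistent at a nonatomic $P\ne P_0$ if and only if $\phi$ is slowly varying at infinity.

(c) It is consistent at every $P$ if and only if
$$1\le\liminf_{x\to\infty}h(x)\le\limsup_{x\to\infty}h(x)<\infty.\tag{C}$$

Part (b) is an easy extension of Hjort's analysis. The other statements concern samples with ties, for which the orderings are no longer equally likely. The theorems are for homogeneous models. Part (a) of Theorem 2 is extended to a class of inhomogeneous models in Section 4.1.

### Examples

1. Suppose $\rho$ has a positive density that is regularly varying at 0 with index $a-1$, where $a>-1$. Karamata's Abelian theorem gives $h\to1+a$. Hence the generalized gamma models of [6] with index $\alpha\in(0,1)$ merge with $\Pi_\alpha$. The gamma and homogeneous beta process models merge with $\Pi_0$.

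2. I.i.d. $\mathrm{Beta}(a,b)$ sticks are consistent at every $P$, but merge with $\Pi_0$ only if $a=1$. The same holds for probit sticks $\Phi(\mathcal N(\mu,s^2))$, with $a=s^{-2}$.

3. I.i.d. logit-normal sticks are inconsistent at some $P$. They have all negative moments, so $\kappa(1,x)$ decays faster than every power. By (1) below, $h$ is then unbounded.

4. Let $\rho(du)=u\,du+\sum_{j\ge1}100^{-j}\delta_{100^{-j}}(du)$. Then $\kappa(1,x)\asymp x^{-2}$, so $h$ is bounded by (8) below. At $x=100^j/2$ the $j$th atom dominates, and $h(x)<0.51$ for large $j$. This prior is consistent at every discrete and every nonatomic $P$, but not at every mixture of the two.

## 2. The exact posterior

Write
$$f(x)=\kappa(1,x),\quad w(m,r)=\frac{\kappa(m,r)}{\phi(m+r)},\quad q(N,m)=\binom Nm w(m,N-m),\quad d_N=q(N,1).$$
Then $\sum_{m=1}^Nq(N,m)=1$, and $w(m,r)$ decreases in $r$. The definitions give
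$$\phi(x+1)-\phi(x)=f(x),\qquad \frac{f(x+1)}{f(x)}=1-\frac{h(x)}x,\qquad\frac{\phi(N-1)}{\phi(N)}=1-\frac{d_N}N,\tag{1}$$
and, for $N\ge2$,
$$\frac{d_{N+1}}{d_N}=\Bigl(1+\frac1N\Bigr)\Bigl(1-\frac{h(N-1)}{N-1}\Bigr)\Bigl(1-\frac{d_{N+1}}{N+1}\Bigr).\tag{2}$$

Let $J_{m,r}$ have law proportional to $u^m(1-u)^r\rho(du)$. By monotone likelihood ratios, it increases stochastically in $m$ and decreases in $r$. In particular $h(x)/x=EJ_{1,x}$ is nonincreasing. Upper and lower limits of $h$ can therefore be taken along integers.

An *ordering* $\sigma$ lists the blocks from the earliest latent time to the latest. Put $m_j=n_{\sigma(j)}$, and let $N_j=m_j+\dots+m_k$ be the number *at risk* at the $j$th block, with $N_{k+1}=0$. Define
$$Z(n_1,\dots,n_k)=\sum_\sigma\prod_jw(m_j,N_{j+1})=\frac{\prod_i n_i!}{n!}\sum_\sigma\prod_jq(N_j,m_j).\tag{3}$$

**Lemma 3 (James [6]).** The probability of a given partition with block sizes $n_1,\dots,n_k$ is $Z(n_1,\dots,n_k)$. The posterior probability of $\sigma$ is proportional to its term in (3).

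Given the data and $\sigma$, the point process consists of $k$ independent consecutive *stages*, followed by an independent copy of the original process. Stage $j$ lasts an exponential time of rate $\phi(N_j)$. During it, points arrive with intensity $(1-u)^{N_j}\rho(du)P_0(dz)$. It ends with a point whose mark is $x_{\sigma(j)}$ and whose size is an independent variable $J_j\sim J_{m_j,N_{j+1}}$.

*Proof.* Apply the multivariate Mecke formula to the $k$ sampled points. The $j$th contributes the likelihood factor $u^{m_j}(1-u)^{N_{j+1}}$. Each unsampled point in the preceding time gap, of length $\tau_j$, contributes $(1-u)^{N_j}$. The product over that gap has mean $e^{-\tau_j\phi(N_j)}$ and tilts the intensity by $(1-u)^{N_j}$. Integrate over the $\tau_j$ and the sampled sizes. ∎

From now on, expectations of functions of $G$ are posterior expectations. Expectations of stage variables are also conditional on $\sigma$.

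Let $V_j$ be the product of $1-u$ over the unsampled points of stage $j$. Put
$$A_j=V_jJ_j,\qquad B_j=V_j(1-J_j),\qquad Y_j=B_1\cdots B_{j-1}.$$
Let $H_j$ be the measure that stage $j$ breaks off a stick of length one. It has mass $1-B_j$, of which $A_j$ is at $x_{\sigma(j)}$ and $1-V_j$ is at unobserved points. Then
$$G=\sum_{j=1}^kY_jH_j+Y_{k+1}G^\infty,\tag{4}$$
where $G^\infty$ has the prior law. The exponential formula gives $EV_j^t=\phi(N_j)/\phi(N_j+t)$ for $t>-N_j$. Hence
$$EA_j^t=\frac{w(m_j+t,N_{j+1})}{w(m_j,N_{j+1})},\qquad EB_j^t=\frac{w(m_j,N_{j+1}+t)}{w(m_j,N_{j+1})},\qquad E(1-V_j)=\frac{d_{N_j+1}}{N_j+1}.\tag{5}$$
The first formula holds for integers $t>-m_j$, and the second for integers $t\ge-N_{j+1}$. For $W_i=G(\{x_i\})$ it follows that
$$EW_i^t=\frac{Z(n_1,\dots,n_i+t,\dots,n_k)}{Z(n_1,\dots,n_k)}\qquad(t\in\mathbb Z,\ t>-n_i).\tag{6}$$
If all blocks before stage $j$ are singletons and $N_j=N$, then (5) telescopes to
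$$EY_j=\frac{w(1,n)}{w(1,N)},\qquad EY_j^2=\frac{w(1,n)\,w(1,n+1)}{w(1,N)\,w(1,N+1)}.\tag{7}$$

## 3. Estimates for one stage

The first lemma is a form of the uniform consistency principle of Diaconis and Freedman [2].

**Lemma 4.** As $N\to\infty$, uniformly in $1\le m\le N$,
$$\log q(N,m)=o(N),\qquad E|J_{m,N-m}-m/N|\to0.$$

*Proof.* Passing to subsequences, assume $m/N\to p$. Given $\eta>0$, Stirling's formula provides an interval $I\subset(0,1)$ near $p$ on which $\binom Nm u^m(1-u)^{N-m}\ge e^{-\eta N}$ for large $N$. Since $\rho(I)>0$, $\phi(N)\le N\phi(1)$ and $q\le1$, the first claim follows.

For $|u-p|>\eta$, Hoeffding's inequality gives, for some $c>0$ and all large $N$,
$$\binom Nm u^m(1-u)^{N-m}=\frac{Nu}m\Pr\{\mathrm{Bin}(N-1,u)=m-1\}\le Nue^{-cN}.$$
Integrate against $\rho$ and divide by $q(N,m)\phi(N)=e^{o(N)}$. ∎

In particular $h(N)/N\to0$, so $w(1,N+1)/w(1,N)\to1$ by (1). Thus in (7), $\operatorname{Var}Y_j\to0$ as $N\to\infty$, uniformly in $n\ge N$.

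Let $\mu_x$ be the law of $xJ_{1,x}$. It has mean $h(x)$, and for $t>-1$,
$$\int(1-y/x)^{tx}\mu_x(dy)=\frac{f((1+t)x)}{f(x)},\qquad\text{so that}\quad\int e^{y/2}\mu_x(dy)\le\frac{f(x/2)}{f(x)}.\tag{8}$$
If $h$ is bounded, (1) shows that these ratios stay bounded as $x\to\infty$ for each fixed $t$. Moreover,
$$\text{the law of }xJ_{m,mx}\text{ is proportional to }g_x^{m-1}\mu_x,\quad\text{where } g_x(y)=y(1-y/x)^x\le ye^{-y}.\tag{9}$$
Note that $g_x(y)\to ye^{-y}$ locally uniformly.

**Lemma 5.**

(a) Under (C), there is a constant $C$ such that $EJ_{m,r}\le Cm/(m+r)$ for all $m\ge1$, $r\ge0$.

(b) Let $0<\beta<\infty$. Then $h\to\beta$ if and only if $f$ is regularly varying with index $-\beta$. In that case there are couplings with $\Gamma\sim\mathrm{Gamma}(m+\beta-1)$ such that, as $N\to\infty$,
$$\max_{1\le m\le N}\ m^{-1}E|NJ_{m,N-m}-\Gamma|\to0.$$

*Proof.* (a) For $x\ge x_0$, the measures $\mu_x$ have means bounded below and a bounded exponential moment. So there is a compact interval $I\subset(0,\infty)$ with $\mu_x(I)\ge c_1>0$. After increasing $x_0$, we also have $g_x\ge c_2>0$ on $I$. Choose $K$ with $ye^{-y}\le c_2$ for $y\ge K$. By (9),
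$$E[xJ_{m,mx}]\le K+h(x)/c_1.$$
This proves the claim when $x=r/m\ge x_0$. Otherwise use $J_{m,r}\le1$.

(b) If $h\to\beta$, regular variation follows from (1) and the monotonicity of $f$. Conversely, assume regular variation. By (8), $-x\log(1-J_{1,x})$ converges in law to $\mathrm{Gamma}(\beta)$, and hence so does $xJ_{1,x}$. The exponential moment in (8) is bounded, so $h\to\beta$.

For the coupling, pass to subsequences and put $x=(N-m)/m$. There are three cases.

* If $m/N$ has a positive limit, both $NJ_{m,N-m}/m$ and $\Gamma/m$ tend to 1 in $L^1$, the former by Lemma 4.
* If $m$ is fixed, (9) shows that $xJ_{m,mx}$ is uniformly integrable and converges in law to $\Gamma/m$. Use a Skorokhod coupling.
* Let $m\to\infty$ and $x\to\infty$, and fix $\eta>0$. For $|y-1|>\eta$ we have $g_x\le c_3<e^{-1}$. On a small interval $I$ around 1 we have $g_x\ge c_4>c_3$ for large $x$, and $\liminf\mu_x(I)>0$. By (9), $E|xJ_{m,mx}-1|\le\eta+O((c_3/c_4)^{m-1})$.

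Since $N/m=x+1$, the claim follows in each case. ∎

**Lemma 6.** We have $d_N\to0$ if and only if $\phi$ is slowly varying. This holds whenever $\liminf h\ge1$.

*Proof.* If $d_N\to0$, slow variation follows from (1). The converse follows from $\phi(N)-\phi(\lfloor N/2\rfloor)\ge Nf(N-1)/2=d_N\phi(N)/2$.

If $\liminf h\ge1$ and $0<\eta<1$, then (1) gives $f(r)\ge f(N)(N/r)^{1-\eta}$ for $r_\eta\le r\le N$. Summing over $r$ gives $\liminf\phi(N+1)/(Nf(N))\ge1/\eta$. ∎

## 4. Proof of Theorem 2

Let $P$ have atoms of masses $p_1\ge p_2\ge\cdots$. Fix a finite $L$, at most the number of atoms, and put $\varepsilon_L=\sum_{i>L}p_i$. We divide the blocks into three kinds.

* The *large* blocks are those at the first $L$ atoms. We label them $1,\dots,L$.
* The *small* blocks are those at the other atoms. Their total size is $s$.
* The remaining $S$ blocks are *diffuse*.

We work on the almost sure event that all diffuse blocks are singletons, $n_i/n\to p_i$, and $s/n\to\varepsilon_L$ for every $L$.

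### 4.1. The atoms

**Lemma 7.** If $P$ is discrete, or if (C) holds, then $W_i\to p_i$ in posterior probability for each atom $i$.

*Proof.* Take $L\ge i$. We estimate (6) on the exponential scale. Let $Z_t$ be its numerator, where $-n_i<t\le n$. Let $Z_*$ be the value of (3) for the small blocks alone, with $Z_*=1$ if there are none. Put
$$\Lambda=\binom ns,\qquad \mathcal D=\prod_{l=1}^Sd_l,\qquad M_t=\frac{(n-s+t)!}{S!\,(n_i+t)!\prod_{l\le L,\,l\ne i}n_l!}.$$

Under (C), formula (2) gives a constant $C$, and for each $\eta>0$ an integer $l_\eta$, such that
$$d_N\ge d_l\,(l/N)^C\quad(1\le l\le N),\qquad d_N\le d_l\,(N/l)^\eta\quad(l_\eta\le l\le N).\tag{10}$$
If $P$ is discrete, then $S=0$ and (10) is not needed. In that case take $C=0$.

*Upper bound.* An ordering is a shuffle of an ordering of the small blocks with an ordering of the others. There are at most $\Lambda$ shuffles. Since $w(m,r)$ decreases in $r$, $Z_t$ is at most $\Lambda Z_*$ times the value of (3) for the large and diffuse blocks alone.

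Those blocks have at most $n^LS!$ orderings. In each, the $l$th last diffuse block has a number at risk $N(l)\in[l,2n]$. By (10), the bound $d_N\le1$, and $\prod_{l\le S}(2n/l)\le e^{2n}$,
$$\prod_{l\le S}d_{N(l)}\le C_\eta e^{2\eta n}\mathcal D.$$
Bounding $q$ by 1 for the large blocks gives
$$Z_t\le e^{o(n)}\Lambda Z_*\mathcal D/M_t.$$

*Lower bound.* Keep only the orderings that start with blocks $1,\dots,L$, continue with the diffuse blocks, and end with the small ones. By Lemma 4, the factors $q$ of the large blocks are $e^{-o(n)}$. By (10), $\prod_{l\le S}d_{s+l}\ge\Lambda^{-C}\mathcal D$. Therefore
$$Z_0\ge e^{-o(n)}\,\frac{s!\,S!\prod_{l\le L}n_l!}{n!}\,Z_*\prod_{l\le S}d_{s+l}\ \ge\ e^{-o(n)}\Lambda^{-C-1}Z_*\mathcal D/M_0.$$

The two bounds give $EW_i^t\le e^{o(n)}\Lambda^{C+2}M_0/M_t$. Now fix $0<\eta<p_i$ and put $t=\lfloor\eta n/3\rfloor$. If $\varepsilon_L$ is small enough, then for large $n$,
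$$\frac{M_0}{M_t}\le\Bigl(\frac{n_i+t}{n-s}\Bigr)^t\le(p_i+\eta/2)^t,\qquad\frac{M_0}{M_{-t}}\le\Bigl(\frac n{n_i-t}\Bigr)^t\le(p_i-\eta/2)^{-t}.$$
Markov's inequality for $W_i^{t}$ and $W_i^{-t}$ yields
$$\Pi(|W_i-p_i|\ge\eta\mid X)\le e^{o(n)}\Lambda^{C+2}e^{-cn},$$
where $c>0$ depends only on $p_i$ and $\eta$. Since $\limsup n^{-1}\log\Lambda\le\varepsilon_L\log(e/\varepsilon_L)$, we can choose $L$ so that the right side tends to zero. ∎

For discrete $P$, convergence of every atom implies convergence in total variation. This proves Theorem 2(a).

**Inhomogeneous models.** Part (a) also holds for an intensity $dt\,\rho(du\mid t)P_0(dz)$ with $K^{-1}\rho\le\rho(\cdot\mid t)\le K\rho$. The computation in Lemma 3 shows that its partition probabilities lie between $K^{-2k}Z$ and $K^{2k}Z$. Identity (6) holds for these probabilities too, because they equal $E\sum\prod_iQ_{l_i}^{n_i}$, a prior expectation of a sum over distinct indices. Since $k=o(n)$ almost surely for discrete $P$, the proof is unchanged.

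### 4.2. Nonatomic distributions

The weights of any $S$ singleton blocks are exchangeable under the posterior. Let $g$ be bounded, with average $\bar g$ over these blocks. Expanding the square and using $\sum(g(x_i)-\bar g)=0$ gives
$$E\Bigl(\sum W_i\,(g(x_i)-\bar g)\Bigr)^2\le\|g\|_\infty^2\,E\sum W_i^2,\tag{11}$$
with sums over these blocks.

Let $P$ be nonatomic, so that all blocks are singletons. Then $Z(1,\dots,1)=d_1\cdots d_n$, so the next observation is new with probability $d_{n+1}$. As in [5], the posterior mean is $d_{n+1}P_0+(1-d_{n+1})\mathbb P_n$, where $\mathbb P_n$ is the empirical measure. If $P\ne P_0$, consistency forces $d_n\to0$.

Conversely, suppose $d_n\to0$. The unobserved mass then tends to zero. We have $E(Y_jA_j)^2\le E(Y_jA_j)\,EJ_{2,N_j-1}$. Treating the last $K$ stages by (7), we obtain
$$E\sum_iW_i^2\le EJ_{2,K}+\frac{w(1,n)}{w(1,K)}.$$
This tends to zero as $n\to\infty$ and then $K\to\infty$. Apply (11) and the strong law to a countable convergence-determining class of bounded continuous functions. This gives consistency, and Lemma 6 completes the proof of (b).

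### 4.3. Sufficiency of (C)

Fix $\gamma\in(0,1)$ and an ordering. Let $j_*$ be the last stage with $N_j\ge\gamma n$. The following estimates are uniform over orderings.

For $j\le j_*$, the difference $EB_j-N_{j+1}/N_j$ is bounded above by

* $o(1)$ for a large block, by Lemma 4;
* $o(1/n)$ for a diffuse block, because $EB_j\le1-h(N_j-1)/(N_j-1)$;
* $m_j/(\gamma n)$ for a small block, because $B_j\le1$.

For numbers in $[0,1]$, $\prod a_j\le\prod b_j+\sum(a_j-b_j)^+$. Hence
$$EY_{j_*+1}\le\gamma+\varepsilon_L/\gamma+o(1).$$

Now consider the first $j_*$ stages. By Lemma 5(a), their small blocks have total mean mass at most $Cs/(\gamma n)$. By (5) and Lemma 6, their unobserved atoms have total mean mass $o(1)$. The squared weights of their diffuse blocks have total mean $o(1)$, because $EJ_{1,r}^2=EJ_{1,r}\,EJ_{2,r}=O(r^{-2})$.

Average over orderings, and let $n\to\infty$, then $\varepsilon_L\to0$, then $\gamma\to0$. In this limit the small blocks and unobserved atoms carry no mass, and the sum of squared diffuse weights vanishes. By Lemma 7, the total weight of the diffuse blocks therefore tends to $1-\sum_ip_i$. Lemma 7, (11) and the strong law now give $E|\int g\,dG-\int g\,dP|\to0$ almost surely for each bounded continuous $g$. This proves consistency.

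### 4.4. Necessity of $\limsup h<\infty$

Suppose there are integers $r_l$ with $h(r_l)\ge4^l$. Then $r_l\ge4^l$. Choose an open set $O$ with $0<P_0(O)\le1/4$. For each $l\ge1$, give $P$ exactly $\lfloor2^{-l-1}r_l\rfloor$ new atoms of mass $1/r_l$, all outside $O$. Distribute the remaining mass, which is at least $1/2$, according to $P_0(\cdot\mid O)$.

Take $n=r_l$, and let $D$ be the number of blocks of size two. Each atom of level $l$ is seen exactly twice with probability tending to $e^{-1}/2$, and these events are asymptotically pairwise independent. By Chebyshev's inequality, $D\ge2^{-l}n/20$ with probability tending to one. Work on this event and put $K=\lfloor D/2\rfloor$. Every $J_j$ stochastically dominates $J_{1,n}$, so
$$EY_{K+1}\le e^{-Kh(n)/n}\to0.$$

Given the data and the weights $(Q_l)$, an assignment of blocks to distinct atoms has probability proportional to $\prod_iQ_{l_i}^{n_i}$. Condition further on the set $\mathcal A$ of atoms assigned to blocks of size one or two. The $D$-subset assigned to blocks of size two then has probability proportional to the product of its weights. So the conditional mean of the total singleton mass is $(D+1)e_{D+1}/e_D$, where $e_r$ is the $r$th elementary symmetric function of the weights in $\mathcal A$.

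Let $T$ be the mass of $\mathcal A$ outside its $K$ heaviest atoms. The first $K$ stages contain at most $K$ atoms of $\mathcal A$, so $T\le Y_{K+1}$. Every $(D+1)$-subset has at least $D+1-K$ members outside the $K$ heaviest, so
$$(D+1-K)\,e_{D+1}\le Te_D.$$
The posterior mean of the singleton mass is therefore at most $2ET\to0$.

All observations in $O$ are singletons, and unobserved atoms have i.i.d. $P_0$ locations. Hence $EG(O)\le1/4+o(1)$, whereas $P(O)\ge1/2$. The posterior is inconsistent at $P$.

### 4.5. Necessity of $\liminf h\ge1$

Assume consistency at every $P$. Then $d_N\to0$ by (b).

Consider a sample with one block of size $m\ge2$ and $n-m$ singletons. Let $W$ be the weight of that block and $N$ its number at risk. By (3), the posterior law of $N$ on $\{m,\dots,n\}$ is proportional to
$$\omega_m(N)=q(N,m)\Big/\prod_{l=N-m+1}^Nd_l,$$
which does not depend on $n$. By (5), (7) and Lemma 4,
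$$E\Bigl[\,\Bigl|W-\frac mn\,\frac{d_n}{d_N}\Bigr|\ \Big|\ N\Bigr]\to0\quad\text{as }m\to\infty,\text{ uniformly in }m\le N\le n.\tag{12}$$

Put $e(n,m)=E|W-m/n|$. Fix $z\in\mathbb X$ and $0<p<1$. Consistency at $p\delta_z+(1-p)P_0$ implies $E|G(\{z\})-p|\to0$. Indeed, let $U$ be a small ball around $z$ with $P_0(\partial U)=0$. Then $G(U)\to p+(1-p)P_0(U)$, while exchangeability of the singleton weights gives $\limsup EG(U\setminus\{z\})\le2P_0(U)$.

The count at $z$ is $\mathrm{Bin}(n,p)$. Integrating over $p\in(0,1)$ and using bounded convergence, we get
$$\frac1{n+1}\sum_{m=2}^ne(n,m)\to0.\tag{13}$$

Suppose now that $\liminf h<1$. Then $h(M)\le1-4c$ for some $c\in(0,1/5)$ and a sequence of integers $M\to\infty$. Since $h(x)/x$ is nonincreasing, $h\le1-3c$ on $[M,(1+c)M]$. By (2), for large $M$,
$$\log(d_{l+1}/d_l)\ge c/M\qquad(M<l\le(1+c)M).\tag{14}$$
Let $n<n'<n''$ be the integer parts of $(1+c/2)M$, $(1+3c/4)M$ and $(1+c)M$. By (13) we can choose $m\in[cM/8,cM/4]$ with $e(n,m)+e(n'',m)\to0$. Then (12) shows that

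* $d_N/d_n\to1$ in probability under $\omega_m$ normalized on $[m,n]$;
* $d_N/d_{n''}\to1$ in probability under $\omega_m$ normalized on $[m,n'']$.

The first law is the second conditioned on $N\le n$. By (14), $d_{n''}/d_l\ge e^{c^2/5}$ for $n\le l\le n'$. It follows that the second law concentrates on $(n',n'']$.

But for $N\in(n',n'']$, (14) and Lemma 4 give
$$\omega_m(N)/\omega_m(n)\le q(n,m)^{-1}e^{-mc^2/5}\le e^{o(M)-c^3M/40}.$$
So the second law gives vanishing mass to $(n',n'']$. This contradiction completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

### 5.1. A coupling for each ordering

Assume $h\to\beta\in(0,\infty)$, and put $\alpha=(1-\beta)^+$ and $a=(\beta-1)^+$. Let
$$\nu(dy)=\frac{\alpha}{\Gamma(1-\alpha)}\,y^{-1-\alpha}e^{-y}\,dy.$$
A *cluster* is a random measure whose atoms have i.i.d. $P_0$ locations and whose masses form a Poisson process of intensity $\zeta\nu$, where $\zeta\sim\mathrm{Exp}(1)$. Its total mass is $\mathrm{Gamma}(\alpha)$, and it is zero if $\alpha=0$.

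Given an ordering, take independent clusters $\mathcal C_j$ and variables $\Gamma_j\sim\mathrm{Gamma}(m_j+\beta-1)$. Define
$$H_j^\sharp=\frac{\Gamma_j\delta_{x_{\sigma(j)}}+\mathcal C_j}{N_j+a},\qquad b_j=\frac{N_{j+1}}{N_j+a},\qquad y_j=b_1\cdots b_{j-1},\qquad G^\sharp=\sum_{j=1}^ky_jH_j^\sharp.$$
The mass $T_j$ of $H_j^\sharp$ has law $\mathrm{Gamma}(m_j+a)/(N_j+a)$ and mean $1-b_j$.

**Lemma 8.** The stages can be coupled independently so that
$$E\|H_j-H_j^\sharp\|\le\epsilon(N_j)\,m_j/N_j,\qquad\text{where }\epsilon(N)\to0.\tag{15}$$
Under this coupling, $E\|G-G^\sharp\|\to0$ as $n\to\infty$, uniformly over samples and orderings.

*Proof.* Write $N=N_j$. For the observed atom, use Lemma 5(b) and the bound $E(J_j-A_j)\le EJ_j/N$.

The rescaled sizes $Nu$ of the unsampled points are Poisson with intensity $\zeta\nu_N$, where $\zeta\sim\mathrm{Exp}(1)$ and
$$\nu_N(dy)=\frac{Nf(N)}{\phi(N)}\,y^{-1}\mu_N(dy).$$
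Since $\phi(N)=\sum_{r<N}f(r)$, Karamata's theorem gives $Nf(N)/\phi(N)\to\alpha$. Also $\mu_N$ converges weakly to $\mathrm{Gamma}(\beta)$. Thus the tail functions $y\mapsto\nu_N(y,\infty)$ converge pointwise to that of $\nu$, and their integrals converge to its integral $\alpha$. By Scheffé's lemma they converge in $L^1$.

The inverse tail functions are at the same $L^1$ distance from each other. Generate both Poisson processes by applying these inverses to one Poisson process of rate $\zeta$, and use common locations. The mean $\ell^1$ distance between the two lists of masses then tends to zero.

The actual unobserved masses in $H_j$ differ from the sizes $u$ by a total of $\sum u-(1-V_j)\le(\sum u)^2$. This has mean $O(N^{-2})$, because $\int y\,d\nu_N$ and $\int y^2d\nu_N$ are bounded. Finally, replacing $N$ by $N+a$ costs $O(m_j/N^2)$. This proves (15).

Fix $\gamma\in(0,1)$, and let $j_*$ be the last stage with $N_j\ge\gamma n$. The errors (15) sum to $o(1)$ over $j\le j_*$. Hence, uniformly in $j\le j_*+1$, we have $EY_j=y_j+o(1)$, and $Y_j$ is within $o(1)$ in $L^1$ of $\prod_{l<j}(1-T_l)^+$. The variance of this product is at most
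$$\sum_{l\le j_*}\operatorname{Var}T_l\le\frac{1+a}{\gamma^2n}.$$
So $\max_{j\le j_*+1}E|Y_j-y_j|\to0$. By (4) and independence,
$$E\|G-G^\sharp\|\le\sum_{j\le j_*}\Bigl(E\|H_j-H_j^\sharp\|+E|Y_j-y_j|\,ET_j\Bigr)+EY_{j_*+1}+y_{j_*+1}.$$
Here $\sum_{j\le j_*}ET_j\le(1+a)/\gamma$ and $y_{j_*+1}\le\gamma$. The right side is therefore at most $2\gamma+o(1)$. ∎

### 5.2. Sufficiency when $h\to1-\alpha$

Here $0\le\alpha<1$ and $a=0$, so $y_j=N_j/n$ and
$$G^\sharp=\frac1n\sum_j\bigl(\Gamma_j\delta_{x_{\sigma(j)}}+\mathcal C_j\bigr).$$
The law of this measure does not depend on the ordering.

For $\alpha>0$ we use [11, Proposition 21]. It states that if $\zeta\sim\mathrm{Gamma}(\theta/\alpha)$, the points of a Poisson process of intensity $\zeta\nu$ have a $\mathrm{Gamma}(\theta)$ sum. The sum is independent of the normalized points, which are the weights of $\mathrm{PY}(\alpha,\theta)$.

Apply this to $\sum_j\mathcal C_j$ with $\theta=k\alpha$. It follows that the normalization of $G^\sharp$ has law $\Pi_\alpha(\cdot\mid X)$. For $\alpha=0$ this is immediate. The mass of $G^\sharp$ is $\mathrm{Gamma}(n)/n$, so normalizing costs at most $n^{-1/2}$ in mean norm. By Lemma 8, $\Delta_n(\alpha)\to0$.

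### 5.3. Sufficiency when $h\to2$

Now $G^\sharp$ depends on the ordering. We compare $\rho$ with Lebesgue measure $\rho^\circ$, marking its quantities by $\circ$. We have $h^\circ(x)=2x/(x+3)\to2$. The corresponding prior has uniform sticks, so it is the Dirichlet process with parameter $P_0$.

*Step 1: the two laws of the ordering.* Put $\psi(m,N)=\log\bigl(q(N,m)/q^\circ(N,m)\bigr)$. Given $\eta>0$, there is $N_\eta$ such that for $N\ge N_\eta$,
$$|\psi(m,N)|\le\eta N\quad(m\le N),\qquad|\psi(m,N+1)-\psi(m,N)|\le\eta m/N\quad(2m\le N).$$
The first bound is Lemma 4. For the second, (5) identifies the difference as $\log EB-\log EB^\circ$ for a stage with these $m$ and $N$. By (15), both means equal $(N-m)/(N+1)+o(m/N)$, and $(N-m)/(N+1)\ge1/3$.

Use the first bound while the number at risk is at most $2m$, and the second afterwards. For $\max(m,N_\eta)\le N\le n$ this gives
$$|\psi(m,n)-\psi(m,N)|\le\eta m\bigl(5+\log(n/N)\bigr).$$
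For $N<N_\eta$ the same holds up to an additive constant, and there are fewer than $N_\eta$ such stages. Also $\sum_jm_j\log(n/N_j)\le\sum_{i\le n}\log(n/i)\le n$. Therefore
$$\sum_j\psi(m_j,N_j)=\sum_i\psi(n_i,n)+o(n),$$
uniformly over samples and orderings. The sum on the right does not depend on the ordering. So each ordering has posterior probability under $\rho$ at most $e^{o(n)}$ times its posterior probability under $\rho^\circ$.

*Step 2: transport.* Consider the vector $\mathbf W=(W_1,\dots,W_k,1-\sum W_i)$. Let $\lambda$ be its law when the ordering is drawn from the $\rho$-posterior and the stages are then drawn using $\rho^\circ$.

Lemma 8 applies to $\rho$ and $\rho^\circ$ with the same $G^\sharp$. Hence the $\rho$-posterior law of $\mathbf W$ can be coupled to $\lambda$ at mean $\ell^1$ distance $o(1)$. By Step 1, $\lambda$ has a density $\ell\le e^{o(n)}$ with respect to the $\rho^\circ$-posterior law of $\mathbf W$, which is $\mathrm{Dir}(n_1,\dots,n_k,1)$.

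This Dirichlet law is the law of
$$\Theta(\xi)=(|\xi_1|^2,\dots,|\xi_{k+1}|^2)/|\xi|^2,$$
where $\xi$ is standard Gaussian on $\mathbb R^{2n_1}\times\dots\times\mathbb R^{2n_k}\times\mathbb R^2$. Let $\xi'$ have density $\ell\circ\Theta$ with respect to this Gaussian. Then $\Theta(\xi')\sim\lambda$.

Talagrand's inequality [12] states that a law with relative entropy $K$ from a standard Gaussian can be coupled to it with mean squared distance at most $2K$. So we may assume $E|\xi-\xi'|^2=o(n)$. Since $|\xi|^2/(2n)\to1$,
$$\|\Theta(\xi)-\Theta(\xi')\|_1\le\frac{2|\xi-\xi'|\,(|\xi|+|\xi'|)}{|\xi|^2}\to0$$
in probability. The left side is at most 2, so it also tends to zero in mean.

Dropping the last Dirichlet coordinate and renormalizing costs $O(1/n)$ and yields $(D_i)\sim\mathrm{Dir}(n_1,\dots,n_k)$. Finally, $\|G-\sum D_i\delta_{x_i}\|\le2\sum|W_i-D_i|$. All bounds are uniform over samples, so $\Delta_n(0)\to0$.

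### 5.4. Necessity when $0<\alpha<1$

For $n$ distinct observations, the mean unobserved mass is $d_{n+1}$ under $\Pi$ and $\alpha$ under $\Pi_\alpha$. So $\Delta_n(\alpha)\to0$ forces $d_n\to\alpha$. By (1), $\phi$ is then regularly varying with index $\alpha$. Hence $f(n-1)=d_n\phi(n)/n$ is regularly varying with index $\alpha-1$. Lemma 5(b) gives $h\to1-\alpha$.

### 5.5. Necessity when $\alpha=0$

Assume $\Delta_n(0)\to0$. Under $\Pi_0$, the integral of a bounded function has the empirical mean as its mean and has variance $O(1/n)$. So $\Pi_0$, and hence $\Pi$, is consistent at every $P$. By Theorem 2, (C) holds and $\phi$ is slowly varying.

By (8), every sequence of integers $n\to\infty$ has a subsequence along which $\mu_n$ converges weakly to some $\mu$. The ratios in (8) are bounded for every $t>-1$, which gives the uniform integrability needed below. Along the subsequence, locally uniformly in $x>0$,
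$$\frac{f(nx)}{f(n)}\to F(x):=\int e^{(1-x)y}\mu(dy),\qquad h(nx)\to-\frac{xF'(x)}{F(x)}.$$
Moreover, if $r/n\to x>0$, then $nJ_{1,r}$ converges in law to a variable $R_x$ with law $e^{(1-x)y}\mu(dy)/F(x)$. Its second moment is $F''(x)/F(x)$.

Fix $c>0$ and take a sample of $n'=\lfloor cn\rfloor$ distinct values. The number at risk $N$ at block 1 is uniform on $\{1,\dots,n'\}$. Suppose $N/n\to x>0$. By (7) and the slow variation of $\phi$, the corresponding $Y_j$ tends in probability to $F(c)/F(x)$. Also $V_j\to1$. Therefore $n'W_1$ converges in law to
$$cF(c)R_U/F(U),\qquad U\text{ uniform on }(0,c).$$

On the other hand, there are couplings with $\sum_iE|W_i-D_i|\to0$. Both vectors are exchangeable, so the $L^1$ transport distance between the laws of $n'W_1$ and $n'D_1$ tends to zero. The limit law above is thus $\mathrm{Exp}(1)$. Computing its second moment gives
$$\int_0^c\frac{F''(x)}{F(x)^3}\,dx=\frac2{cF(c)^2}\qquad(c>0).$$
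Differentiation yields Euler's equation $c^2F''+4cF'+2F=0$. Since $F>0$ and $F(1)=1$,
$$F(x)=\frac{1-b}x+\frac b{x^2}\quad\text{for some }b\in[0,1],\qquad\text{and so}\quad h(nx)\to1+\frac b{(1-b)x+b}.$$

Put $v=(h-1)^+$. Every sequence has a subsequence of the above kind. Hence, along all integers, $\limsup v(n)\le1$ and
$$v(2n)=\frac{v(n)}{2-v(n)}+o(1),\qquad\sup_{1\le x\le2}v(nx)\le v(n)+o(1).$$

If $v(n)\to1$, then $h\to2$. Otherwise there is $c_0\in(0,1)$ with $v(n)\le c_0$ for arbitrarily large $n$. On $[0,c_0]$ we have $v/(2-v)\le v/(2-c_0)$. Starting from a sufficiently large such $n$, the first relation keeps $v(2^jn)$ in $[0,c_0]$ and forces it to tend to zero as $j\to\infty$. The second relation then gives $v(x)\to0$. Together with (C), this gives $h\to1$. ∎

## References

1. M. Catalano and H. Lavenant, Merging rate of opinions via optimal transport on random measures, arXiv:2305.06116.
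2. P. Diaconis and D. Freedman, On the uniform consistency of Bayes estimates for multinomial probabilities, *Ann. Statist.* 18 (1990), 1317–1327.
3. S. Franssen and A. van der Vaart, Bernstein–von Mises theorem for the Pitman–Yor process of nonnegative type, arXiv:2102.06059.
4. A. Gnedin and J. Pitman, Regenerative composition structures, *Ann. Probab.* 33 (2005), 445–479.
5. N. L. Hjort, Bayesian analysis for a generalised Dirichlet process prior, University of Oslo (2000), arXiv:2604.17160.
6. L. F. James, Poisson calculus for spatial neutral to the right processes, *Ann. Statist.* 34 (2006), 416–440.
7. L. F. James, Large sample asymptotics for the two-parameter Poisson–Dirichlet process, arXiv:0708.4294.
8. G. H. Jang, J. Lee and S. Lee, Posterior consistency of species sampling priors, *Statist. Sinica* 20 (2010), 581–593.
9. Y. Kim and J. Lee, On posterior consistency of survival models, *Ann. Statist.* 29 (2001), 666–686.
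10. J. Pitman, Some developments of the Blackwell–MacQueen urn scheme, in *Statistics, Probability and Game Theory*, IMS (1996), 245–267.
11. J. Pitman and M. Yor, The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator, *Ann. Probab.* 25 (1997), 855–900.
12. M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996), 587–600.
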